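# Wave-function-independent bounds on the tensor-polarized Drell-Yan asymmetry and the deuteron structure function $b_1$

Claude

*Autonomous unpublished manuscript*

## Abstract

Convolution-model predictions for the tensor-polarized deuteron have been obtained one wave function at a time. We derive bounds that hold for all wave functions. In the light-front convolution model, we prove $|b_1(x)|\le(\mathcal T/5m)\sup_z|d^2(z^2F_1)/dz^2|$, where $\mathcal T$ is the mean kinetic energy in the deuteron, and $m$ and $F_1$ are the mass and structure function of the nucleon. The constant $1/5$ is optimal. The same inequality holds for each parton distribution and, to all orders in $\alpha_s$, for the proton-deuteron Drell-Yan cross section. We also find the exact range of each tensor observable for given limits on $\mathcal T$ and the D-state probability. Further bounds cover the basic convolution description and the virtual nucleon approximation at finite $Q^2$. For $\mathcal T\le20$ MeV and simple analytic nucleon inputs, the light-front Drell-Yan asymmetry at $x_2\le0.1$ lies between $-0.54\%$ and $0.29\%$. At $x=0.063$, where HERMES found $b_1=(3.82\pm1.26)\times10^{-2}$, the light-front limit is $0.24\times10^{-2}$, or $0.54\times10^{-2}$ with kinematical higher-twist terms.

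## 1. Introduction

A spin-1 target has tensor-polarized structure functions with no counterpart in the nucleon [1,2]. At leading twist they are represented by $b_1$, which in the parton model is

$$
b_1=\frac12\sum_ie_i^2\,(\delta_Tq_i+\delta_T\bar q_i),\qquad
\delta_Tq=q^0-\frac{q^{+1}+q^{-1}}2 .\tag{1}
$$

The superscript is the deuteron spin state $H$, and all quantities are given per nucleon. The only measurement is by HERMES [3], whose most significant point is

$$
b_1=[3.82\pm1.11\,(\text{stat})\pm0.60\,(\text{sys})]\times10^{-2}
\quad\text{at } x=0.063,\ Q^2=1.65\ \text{GeV}^2 .\tag{2}
$$

A new measurement is being prepared at JLab, and a Drell-Yan measurement is possible at Fermilab [4].

Kumano and Song [5] reported two predictions for these experiments. From parton distribution functions (PDFs) fitted to the HERMES data [6], they obtained a Drell-Yan asymmetry of a few percent [7]. From two convolution models [8] with the CD-Bonn wave function, they obtained a $b_1$ far smaller than the data. They named a new hadronic mechanism and higher-twist effects as possible causes.

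Kumano and Kuroki [9] have since calculated the quark and antiquark distributions separately for three nuclear potentials, noting that no uncertainty estimate was available for the wave function. Cao *et al.* [10] used a six-component relativistic wave function. The discrepancy remained in both studies. Shadowing [11], pions [12] and hidden color [12,13] have been proposed to account for it.

To attribute a measurement to such mechanisms, one must know how large the nucleonic contribution can be. A few potentials cannot settle this, because $b_1$ depends on high-momentum components that nucleon-nucleon scattering does not fix. The general constraints known to us are sum rules [14] and the positivity bound $-\frac32F_1^D\le b_1\le3F_1^D$ [15], which allows $b_1\simeq6$ at $x=0.063$.

Here we show that every S- and D-wave function in the light-front convolution model satisfies

$$
|b_1(x)|\le\frac{\mathcal T}{5m}\,\sup_{z\ge x/2}\left|\frac{d^2}{dz^2}\,z^2F_1(z)\right| .\tag{3}
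$$

At $x=0.063$ this is three orders of magnitude stronger than positivity. The closest earlier idea is the expansion of convolution integrals in the nucleon momentum, used for $b_1$ by Khan and Hoodbhoy [16] and for unpolarized scattering in Ref. [17]. It also leads to derivatives of $F_1$, but it is an approximation for small momenta. Equation (3) involves no expansion and allows an arbitrary high-momentum tail.

## 2. Bound on tensor-polarized distributions in light-front convolution

### 2.1 Derivation of the bound

Let $F(z)$ be an unpolarized PDF of the isoscalar nucleon, or its leading-twist $F_1$, at fixed $Q^2$. We set $F=0$ for $z\ge1$ and assume that $z^2F$ is twice continuously differentiable for $z>0$. The corresponding deuteron function is

$$
F^H(x)=\int dy\,f^H(y)\,g(y),\qquad g(y)\equiv\frac1yF\!\left(\frac xy\right),\tag{4}
$$

where $f^H$ is the light-cone momentum distribution of the nucleon.

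In the light-front description [1,8,18], $y=1+vc$. Here $k$ is the relative momentum, $c$ is the cosine of its polar angle, $E_k=\sqrt{m^2+k^2}$, and $v=k/E_k$. The spin average and the tensor combination are

$$
F^D=\int dk\,k^2\rho\int_{-1}^1\frac{dc}2\,g(y),\qquad
\delta_TF=\int dk\,k^2\,\tau K,\qquad
K(k)=\int_{-1}^1\frac{dc}2\,P_2(c)\,g(y),\tag{5}
$$

with $P_2=(3c^2-1)/2$ and

$$
\rho=U^2+W^2,\qquad \tau=\tfrac32\left(2\sqrt2\,UW+W^2\right).\tag{6}
$$

The real S- and D-wave functions are $U=\phi_0$ and $W=-\phi_2$ in the notation of Ref. [5]. They are arbitrary apart from $\int dk\,k^2\rho=1$. We define

$$
\mathcal T=\int dk\,k^2\rho\,\frac{k^2}m,\qquad P_D=\int dk\,k^2W^2,\qquad \kappa=\frac{\mathcal T}{5m}.\tag{7}
$$

The Argonne $v_{18}$ potential, which has a strong short-range core, gives $\mathcal T=19.8$ MeV and $P_D=5.76\%$ [19]. All numbers below are for $\mathcal T\le20$ MeV, that is, $\kappa\le0.426\times10^{-2}$.

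The derivation has three steps. First, the identities $3\rho-\tau=\frac32(\sqrt2U-W)^2$ and $\tau+\frac32\rho=\frac32(U+\sqrt2W)^2$ give

$$
-\tfrac32\rho\le\tau\le3\rho .\tag{8}
$$

This is the known range of the tensor asymmetry in spectator tagging [1,18].

Second, we insert Rodrigues' formula $P_2=\frac18\frac{d^2}{dc^2}(1-c^2)^2$ and integrate by parts twice. The boundary terms vanish, so that for a function $h(c)$,

$$
\int_{-1}^1\frac{dc}2\,P_2\,h=\frac1{15}\left\langle\frac{d^2h}{dc^2}\right\rangle,\qquad
\langle\cdots\rangle\equiv\frac{15}{16}\int_{-1}^1dc\,(1-c^2)^2(\cdots).\tag{9}
$$

The average is normalized to $\langle1\rangle=1$. Since $g=(y/x^2)\,z^2F(z)$ with $z=x/y$, we have $g''(y)=y^{-3}C(x/y)$, and therefore

$$
K(k)=\frac{v^2}{15}\left\langle y^{-3}\,C(x/y)\right\rangle,\qquad
C(z)\equiv\frac{d^2}{dz^2}\left[z^2F(z)\right].\tag{10}
$$

Third, we control the factor $y^{-3}$, which becomes large for fast nucleons. The odd moments of $c$ vanish, and $\langle c^{2j}\rangle=15/[(2j+1)(2j+3)(2j+5)]$. Hence

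$$
\langle y^{-3}\rangle=\sum_{j\ge0}\frac{15(j+1)}{(2j+3)(2j+5)}\,v^{2j},\qquad
\langle y^4\rangle=1+\frac67v^2+\frac1{21}v^4 .\tag{11}
$$

No coefficient exceeds 1, because $(2j+3)(2j+5)-15(j+1)=4j^2+j\ge0$. Both averages are thus at most $1/(1-v^2)$. As $\langle y^p\rangle$ is convex in $p$,

$$
v^2\langle y^p\rangle\le\frac{v^2}{1-v^2}=\frac{k^2}{m^2}\qquad\text{for }-3\le p\le4\text{ and all }k .\tag{12}
$$

We measure the positive and negative parts of $C$ by

$$
C_\pm(x)=\inf_{0\le s\le7}\ \sup_{z\ge x/2}\left(\frac zx\right)^s\max\{\pm C(z),0\}.\tag{13}
$$

Any single $s$ gives an upper estimate of $C_\pm$, and $s=0$ gives the plain suprema $C^0_\pm$. For each $s$, the function $\pm C(x/y)$ is at most $y^s$ times the supremum in Eq. (13). Equations (10) and (12) with $p=s-3$ then give $\pm K\le k^2C_\pm/(15m^2)$. By Eq. (8), $\pm\tau K\le\rho\max\{\pm3K,\mp\frac32K\}$. Integrating over $k$, we obtain the main result

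$$
\boxed{\ -\kappa\,\max\{C_-,\tfrac12C_+\}\ \le\ \delta_TF(x)\ \le\ \kappa\,\max\{C_+,\tfrac12C_-\}\ }\tag{14}
$$

Equation (3) follows for $F=F_1$ and $s=0$. Each $k$ was treated separately, so Eq. (14) also allows a $k$-dependent medium modification of $F$, if $C_\pm$ are taken as suprema over $k$.

For asymmetries we also need $F^D$. Taylor's formula gives

$$
\int_{-1}^1\frac{dc}2\,g(y)-g(1)=\frac{v^2}6\int_{-1}^1dc\,\tfrac32(1-|c|)^2g''(y).
$$

The even moments of this normalized weight, $6/[(2j+1)(2j+2)(2j+3)]$, do not exceed $\langle c^{2j}\rangle$. Equation (12) therefore holds for it too, and

$$
-\tfrac56\kappa\,C_-\le F^D(x)-F(x)\le\tfrac56\kappa\,C_+ .\tag{15}
$$

### 2.2 Optimality and exact range

Take an input with $|C|\le C_0$ and with $C=C_0$ for $x/(1+v)\le z\le x/(1-v)$. Put probability $m\mathcal T/k^2\le1$ in a thin shell at momentum $k$ with $W=\sqrt2U$, and put the rest in an S wave near $k=0$. As the shells become thin,

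$$
\delta_TF\to\kappa\,C_0\,(1-v^2)\langle y^{-3}\rangle .
$$

For $k^2=m\mathcal T\to0$, the ratio to $\kappa C_0$ tends to 1, so the constant $1/5$ cannot be lowered.

The small D-state probability of the deuteron helps little. For $\mathcal T=20$ MeV, a shell of probability 9% has $P_D=6\%$ and $v^2=0.191$. The first three terms of Eq. (11) then give $\delta_TF>0.96\,\kappa C_0$.

For a specified input, the range can be found exactly. Let $O=\int dk\,k^2\tau K$, where $K$ is continuous and $|K|\le\text{const}\times k^2$. Over all wave functions with $\mathcal T\le\mathcal T_0$ and $P_D\le P_0$, where $\mathcal T_0,P_0>0$,

$$
\begin{aligned}
\sup O&=\inf_{\lambda,\mu\ge0}\left\{\lambda\mathcal T_0+\mu P_0+\sup_{k\ge0}\left[\Lambda(K(k),\mu)-\lambda\frac{k^2}m\right]\right\},\\
\Lambda(K,\mu)&=\tfrac12\left[\tfrac32K-\mu+\sqrt{(\tfrac32K-\mu)^2+18K^2}\,\right].
\end{aligned}\tag{16}
$$

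The lower end follows by applying this to $-K$.

To prove Eq. (16), note that $\Lambda$ is the larger eigenvalue of the quadratic form $\tau K-\mu W^2$ in $(U,W)$. Thus $\tau K-\mu W^2\le\Lambda\rho$, and integration gives "$\le$".

For the converse, assign to a single shell the point $(k^2/m,\ W^2/\rho,\ \tau K/\rho)$. Finite mixtures of shells form the convex hull of these points. Maximizing the third coordinate under the two linear constraints is a convex problem, and the point $(0,0,0)$ satisfies both constraints strictly. Under this condition the supremum equals its Lagrange dual [20], which is the right-hand side of Eq. (16). Finally, any feasible mixture becomes strictly feasible after a small admixture of $(0,0,0)$. It is then approximated by an admissible wave function on disjoint thin shells.

For several observables $O_j$, every wave function gives a mean over shell points, so the closure of the attainable set is likewise convex. A set of values lies in it if and only if each linear combination $\sum_ja_jO_j$ respects the limit (16). This is a necessary and sufficient test for a joint description of $b_1$ and Drell-Yan cross-section differences.

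Nucleon-nucleon scattering data cannot narrow these ranges. Any two normalized deuteron wave functions are related by a rotationally invariant unitary operator that differs from the identity by finite rank. Transforming the Hamiltonian with such an operator preserves the binding energy and the $S$ matrix [21].

## 3. Bound on tensor-polarization asymmetry in proton-deuteron Drell-Yan process

Let $S^H=Q^2d\sigma^H/(d\ln Q^2\,dY)$ be the cross section for an unpolarized proton on a deuteron of helicity $H$. It is integrated over the lepton angles and the transverse momentum of the pair. We use $x_{1,2}=Qe^{\pm Y}/\sqrt{s_{NN}}$, where $Y$ is the pair rapidity. The asymmetry is $A_Q=\delta_TS/S^D$ [5,22].

At leading power, collinear factorization [23] gives

$$
S^H=\sum_{a,b}\int d\xi_1d\xi_2\,q_a(\xi_1)\,q_b^H(\xi_2)\,\hat S_{ab}(x_1/\xi_1,x_2/\xi_2,\alpha_s),
$$

where the sum includes gluons. The beam is unpolarized and the target is a helicity eigenstate, so only unpolarized partons contribute and $\hat S_{ab}$ is independent of $H$. Inserting Eq. (4) for every $q_b^H$, we find

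$$
S^H(x_2)=\int dy\,f^H(y)\,S^N(x_2/y)\tag{17}
$$

at fixed $x_1$ and $Q^2$, where $S^N$ is the proton-nucleon cross section. This is Eq. (4) with $F(z)=S^N(z)/z$. Equations (14)–(16) therefore hold for the cross section itself, to all orders in $\alpha_s$, and no tensor-polarized PDF is needed as input.

At small $x_2$ the result hardly depends on the shape of $S^N$. Consider $S^N=z^{b-1}(1-z)^\beta$ with $\frac12\le b\le1$ and $\beta\ge5$, and let $x=x_2\le1/\beta$. With $t=z/(1-z)$,

$$
\frac{C(z)}{F(z)}=b(b-1)-2b\beta t+\beta(\beta-1)t^2\ \ge\ -b-\frac{b^2}{\beta-1}\ \ge\ -\frac54 .\tag{18}
$$

Because $\ln F$ is concave in $\ln z$, we have $F(z)\le F(x)(x/z)^s$ with $s=2-b+\beta x/(1-x)\le\frac{11}4$. Hence $C_-\le\frac54F(x)$.

By Eq. (18), $C$ can be positive only for $z>1/\beta\ge x$. In that region,

$$
C(z)\le x^{b-1}\beta(1-z)^{\beta-2}(\beta z-1)\le x^{b-1}\beta\left(1-\frac2\beta\right)^{\beta-2}\le x^{b-1}\beta\left(\frac35\right)^3 .
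$$

Also $F(x)\ge x^{b-1}\beta(1-1/\beta)^\beta\ge x^{b-1}\beta(4/5)^5$, so $C_+\le0.66F(x)$. Equations (14) and (15) now give

$$
-1.25\,\kappa F\le\delta_TF\le0.66\,\kappa F,\qquad F^D\ge(1-\tfrac{25}{24}\kappa)F .
$$

These inequalities can be added term by term. For any positive sum of such terms with $5\le\beta\le10$, we obtain

$$
-0.54\%\le A_Q\le0.29\%\qquad(x_2\le0.1).\tag{19}
$$

For larger $x_2$ we take the antiquark-like shape $S^N=(1-z)^7$ as an example. Then $C=14(1-z)^5(4z-1)$, and $C_+\le C(3/8)<0.668$. For $x\le0.2$, concavity of $\ln(-C)$ in $\ln z$ gives $C_-=|C(x)|$, with $s=5x/(1-x)+4x/(1-4x)\le5.25$. For $x\ge0.3$, the choice $s=7$ gives $C_-\le4.2\times10^{-5}/x^7$. The resulting limits are in Table 1.

**Table 1.** Limits on $A_Q$ for $S^N\propto(1-x_2)^7$, and the set-2 ratio $\delta_T\bar q/\bar q$ of Ref. [6] at $Q^2=2.5$ GeV$^2$, in percent.

| $x_2$ | 0.1 | 0.2 | 0.3 | 0.4 |
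|---|---|---|---|---|
| Upper limit | 0.23 | 0.28 | 1.04 | 4.1 |
| Lower limit | −0.45 | −0.38 | −0.52 | −2.1 |
| Set 2 | 1.7 | 0.4 | −1.8 | −4.2 |

The same limits apply to $\delta_T\bar q/\bar q$ at any scale where $x\bar q$ has these shapes. This ratio determines $A_Q$ at leading order and large $x_1-x_2$. Set 2, the fit favored in Ref. [5], has the central value $\delta_T\bar q/\bar q=0.707\,x^{0.648}(1-x)(0.221-x)$. At $x=0.1$ this is six times the upper limit in Eq. (19). An asymmetry of that size could not come from any wave function in this model with $\mathcal T\le20$ MeV.

## 4. Bounds on standard convolution predictions for $b_1$

Equation (14) covers the scaling limit of Theory 2 in Refs. [5,8]. We now treat Theory 1, and then Theory 2 at finite $Q^2$. In this section $F=F_1$.

### 4.1 Basic convolution description (Theory 1)

We first drop rotational symmetry and allow any nonnegative $f^H(y)$ on $0<y\le2$. With $f$ the spin average, positivity gives $-\frac32f\le\delta_Tf\le3f$. Taylor's formula reads

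$$
g(y)=F(x)-(y-1)(xF)'+\int_1^ydy'\,\frac{y-y'}{y'^3}\,C(x/y').
$$

Since $\int_1^ydy'\,(y-y')/y'^3=(y-1)^2/(2y)$, the last term lies between $-C^0_-$ and $C^0_+$ times this quantity. It follows that

$$
b_1=n_TF-\eta_T(xF)'+R,\qquad \pm R\le\tfrac32\sigma^2\max\{C^0_\pm,\tfrac12C^0_\mp\},\tag{20}
$$

where

$$
n_T=\int_0^2dy\,\delta_Tf,\qquad \eta_T=\int_0^2dy\,(y-1)\,\delta_Tf,\qquad \sigma^2=\int_0^2dy\,\frac{(y-1)^2}y\,f .\tag{21}
$$

The baryon-number and momentum sum rules set $n_T=\eta_T=0$. This applies to a two-nucleon light-front wave function of arbitrary spin structure, including the six-component type of Ref. [10], when each $f^H$ is normalized and symmetric under $y\to2-y$. In that case

$$
\sigma^2=\int_0^2dy\,f\,\frac{(y-1)^2}{y(2-y)},\qquad
\frac{(y-1)^2}{y(2-y)}=\frac{v^2c^2}{1-v^2c^2}\le\frac{k^2c^2}{m^2}.
$$

Thus $\sigma^2\le\mathcal T/m$ in general, and $\sigma^2\le\mathcal T/(3m)$ if the spin-averaged density is isotropic.

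Theory 1 uses instead

$$
f^H(y)=\mathcal N\int d^3p\;y\,|\phi^H(\vec p\,)|^2\,\delta(y-y_0+uc),\qquad u=|\vec p\,|/m .\tag{22}
$$

Here $\phi^H$ has unit norm and $y_0=2-e-\sqrt{1+u^2}$, where $e\simeq0.0024$ is the binding energy divided by $m$. The nonrelativistic form $y_0=1-e-u^2/2$ is also used [8,9]. Both satisfy $1-e-u^2/2\le y_0\le1$ and $y<2$. Baryon-number normalization gives $\mathcal N\le(1-e-\mathcal T/2m)^{-1}$.

We estimate the angular integrals in Eq. (21) at fixed $u$, keeping only $y>0$.

* For $n_T$, Eq. (9) gives $\int\frac{dc}2P_2\,y\,\theta(y)=\frac u{16}(1-c_0^2)^2\,\theta(1-|c_0|)$ with $c_0=y_0/u$. This is at most $u^2/16$. Indeed, it vanishes for $u\le0.73$, and the claim is immediate for $u\ge1$. In between, $c_0>0.49$, so the nonzero values have $(1-c_0^2)^2<0.58<u$.
* For $\eta_T$, the second derivative of $y(y-1)\theta(y)$ is $2\theta(y)-\delta(y)$. The angular integral therefore lies between $-u^2/16$ and $2u^2/15$.
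* For $\sigma^2$, we have $\int\frac{dc}2(y-1)^2\theta(y)\le e^2+u^2/2$. For $u\le0.8$ this follows from the upper estimate $u^2/3+(e+u^2/2)^2$. For $u>0.8$ it follows from $\frac1{2u}\int_0^{1+u}dy\,(y-1)^2=(1+u^3)/(6u)$.

With $|\tau|\le3\rho$, every wave function thus satisfies

$$
|n_T|\le\frac{3\mathcal N\mathcal T}{16m},\qquad
|\eta_T|\le\frac{2\mathcal N\mathcal T}{5m},\qquad
\sigma^2\le\mathcal N\left(e^2+\frac{\mathcal T}{2m}\right).\tag{23}
$$

Equations (20) and (23) bound Theory 1, although we do not claim that these constants are optimal. The term $n_T$ arises only from momenta above $0.73m$, where the model produces unphysical values $y<0$. The term $\eta_T$ is the violation of the momentum sum rule noted by Umnikov [24].

### 4.2 Virtual nucleon approximation (Theory 2)

In our notation, the finite-$Q^2$ formula of Refs. [5,8] is

$$
(1+\gamma^2)\,b_1=\int dk\,k^2\tau\int_{-1}^1\frac{dc}{2y}\left[P_2(c)F_1(z)+\frac{k^2}{4Q^2}(1-c^2)(5c^2-1)\,zF_2(z)\right].\tag{24}
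$$

Here $y=1+vc$, $\gamma=Q/\nu$ with $\nu$ the photon energy, and $z=Q^2/(2p_i\cdot q)$. The struck nucleon has momentum $p_i=P-p_N$, and the spectator $p_N$ is on shell. The nucleon functions vanish for $1/z\le1$.

Take the rest frame of the deuteron, of mass $M$, with $p^\pm=p^0\pm p^3$, $q^+=\nu+|\vec q\,|$ and $q^-=-Q^2/q^+$. The spectator has $p_N^-=(2-y)M/2$. From $m^2+k_\perp^2=y(2-y)E_k^2$ we get $p_N^+=2yE_k^2/M$. Then $2p_i\cdot q=p_i^-q^++p_i^+q^-$ gives

$$
\frac1z=Ay-B,\qquad A=\frac{Mq^+}{2Q^2}+\frac{2E_k^2}{Mq^+},\qquad B=\frac M{q^+}<\frac m\nu .\tag{25}
$$

Thus $1/z$ is linear in $y$ at fixed $k$. Writing $G=z^2F_1$, we have $F_1/y=(A/z)\,G/(1+Bz)$. We differentiate twice and use $Az=(1+Bz)/y$ to find

$$
\frac{d^2}{dy^2}\frac{F_1(z)}y=\frac{C_B(z)}{y^3},\qquad
C_B=(1+Bz)^2G''-2B(1+Bz)G'+2B^2G .\tag{26}
$$

The $k$-dependent coefficient $A$ has dropped out, so Eqs. (9) and (12) apply as before.

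In the second term of Eq. (24) we use $0\le zF_2\le\sup zF_2$ and treat the two signs of $5c^2-1$ separately. Symmetrizing in $c$ replaces $(1-c^2)/y$ by $(1-c^2)/(1-v^2c^2)\le1$. Under $\int dc/2$, the positive and negative parts of $5c^2-1$ give $\frac23(1+5^{-1/2})$ and $\frac23\,5^{-1/2}$, both less than 1. With $|\tau|\le3\rho$, we obtain

$$
(1+\gamma^2)\,|b_1|\le\kappa\,\sup_z|C_B(z)|+\frac{3m\mathcal T}{4Q^2}\,\sup_z\,zF_2(z).\tag{27}
$$

This includes every kinematical higher-twist term of the model. The suprema run over the values of $z$ reached by the wave function, which lie in $0<z\le1$.

### 4.3 Results on $b_1$

For numerical values we use an input that can be evaluated by hand,

$$
zF_1(z)=(1-z)^3(0.1+0.75z),\qquad C(z)=(1-z)(0.9-10.8z+15z^2).\tag{28}
$$

At the five HERMES points with $Q^2>1$ GeV$^2$, it reproduces within 3% the values $F_1=-2b_1/(3A_{zz})$ implied by Table II of Ref. [3]. These points lie at different $Q^2$, so Eq. (28) is a representative shape and not a fit at one scale. The benchmark PDFs at $Q^2=2$ GeV$^2$ [25] give a leading-order $C$ of similar size: about $0.3$, $-0.95$ and $0.4$ at $z=0.03$, $0.25$ and $0.8$.

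The function $C$ in Eq. (28) falls from $0.9$ at $z=0$ to $-0.695$ at $z=0.311$, and it has a local maximum below $0.387$ at $z=0.835$. We also need $C(0.016)=0.720$ and $C(0.0315)=0.557$. We use $s=0$ in Eq. (13), except for $C_-$ at $x=0.452$. There $s=3$ gives $C_-\le0.516$, since the minimum of $z^3C$ is $-0.0476$ at $z=0.48$. Table 2 shows the results.

**Table 2.** HERMES data [3], with errors added in quadrature, and the limits of Eq. (14) for the input (28), in units of $10^{-2}$.

| $x$ | 0.032 | 0.063 | 0.128 | 0.248 | 0.452 |
|---|---|---|---|---|---|
| HERMES $b_1$ | 5.50 ± 3.13 | 3.82 ± 1.26 | 0.29 ± 0.69 | 0.29 ± 0.37 | −0.38 ± 0.16 |
| Upper limit | 0.31 | 0.24 | 0.17 | 0.17 | 0.17 |
| Lower limit | −0.30 | −0.30 | −0.30 | −0.30 | −0.22 |

At $x=0.063$, the central value is 16 times the upper limit and exceeds it by 2.8 standard deviations. Reaching it would require $\mathcal T>300$ MeV.

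At finite $Q^2$, this point has $B<0.068$. Equation (28) gives $|G''|\le0.9$, $|G'|\le0.14$ and $G\le0.04$, so $|C_B|\le1.05$. We take $zF_2\le0.1$, for comparison with the maximum $0.07$ given by the Callan-Gross relation. Equation (27) then yields $|b_1|\le0.54\times10^{-2}$, still 2.6 standard deviations below the measurement. For this input, the kinematical higher-twist terms of Theory 2 cannot close the gap with any wave function having $\mathcal T\le20$ MeV.

The more general bound (20) is weaker. For light-front wave functions of arbitrary spin structure it gives $b_1(0.063)\le1.8\times10^{-2}$, or $0.60\times10^{-2}$ for an isotropic spin-averaged density. For Theory 1, with $F=1.92$ and $(xF)'=0.229$, it gives $1.9\times10^{-2}$, or $1.1\times10^{-2}$ if $y<0$ does not occur. These limits are below half of the central value, but the weakest is only 1.5 standard deviations from it.

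The light-front result does not rely on smoothness in the resonance region. Equations (5) and (8), with $1/v=(k^2/m^2)(1-v^2)/v^3$ and $v\ge|1-y|$, give

$$
|\delta_Tf(y)|\le\frac{3\mathcal T}{2m}\,\frac{y(2-y)}{|1-y|^3}.
$$

An arbitrary change $\Delta F$ confined to $z\ge z_0>x$ therefore shifts $b_1$ by

$$
|\Delta b_1|\le\frac{3\mathcal T}m\,x\int_{z_0}^1dz\,\frac{z\,|\Delta F(z)|}{(z-x)^3}.\tag{29}
$$

For $z_0=0.35$ and $z|\Delta F|\le0.1$, which permits a 100% change of the input there, the shift at $x=0.063$ is less than $0.25\times10^{-2}$.

Integrals of $b_1$ need only the first derivative of the input. Integrating Eq. (10) over any interval of $x$ and using Eq. (12) with $p=-2$, we find

$$
\left|\int dx\,b_1\right|\le\kappa\,(\sup G'-\inf G')<0.11\times10^{-2},\tag{30}
$$

since $-0.096\le G'\le0.140$. The HERMES value over the whole measured range is $[1.05\pm0.34\,(\text{stat})\pm0.35\,(\text{sys})]\times10^{-2}$ [3].

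The point at $x=0.452$ is only one standard deviation outside the range in Table 2, so it does not by itself exclude a purely nucleonic deuteron. For the JLab measurement at medium $x$, the appropriate test is Eq. (27), or Eq. (16) with the kernel of Eq. (24).

## 5. Summary

We bounded the tensor-polarized distributions of the deuteron for all wave functions, using only the mean kinetic energy and the unpolarized nucleon input. In the light-front convolution model the bound has the optimal constant $1/5$, and it holds for the Drell-Yan cross section to all orders in $\alpha_s$. We also obtained the exact range under a limit on the D-state probability, and bounds for both standard convolution models of $b_1$.

For $\mathcal T\le20$ MeV and the analytic inputs used here, the light-front Drell-Yan asymmetry at $x_2\le0.1$ is at most about half a percent in magnitude. No wave function in either model reaches the HERMES central value at $x=0.063$. The inequalities are exact within the models, whereas these numbers depend on the inputs and can be refined with fitted PDFs. Shadowing, meson exchange, hidden color and dynamical higher twists involving both nucleons lie outside the models. A measurement beyond the bounds would indicate a contribution of this kind, whichever nuclear potential in this class is used.
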